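\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}

\title[Nonexistence of stochastic inertial manifolds]
{Nonexistence of inertial manifolds for the stochastic Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Inertial manifolds, random attractors, stochastic Navier--Stokes equations, controllability, Lyapunov--Perron method.}

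\begin{document}

\begin{abstract}
An inertial manifold reduces a dissipative partial differential equation to finitely many ordinary differential equations. We study this reduction for the two-dimensional Navier--Stokes equations driven by a white noise, which may act on as few as four Fourier modes. We first show that, at every viscosity, there is no non-anticipating invariant Lipschitz graph over a finite dimensional subspace. We then exclude Lipschitz inertial manifolds of arbitrary shape, in every dimension $N\ge1$ for which the $N$-th Lyapunov exponent is finite. Under the same condition, the random attractor lies on a non-anticipating, locally invariant $C^1$ manifold only if it is a single point.
\end{abstract}

\maketitle

\section{\bf Introduction}

The subject of this paper is the existence of finite dimensional invariant manifolds for a randomly forced fluid on the two-dimensional torus. In terms of the vorticity $w$, the equation is
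\begin{equation}\label{NS}
\frac{dw}{dt}=\nu\Delta w-B(w,w)+g+Q\dot W .
\end{equation}
Here $\nu>0$ is the viscosity, $g$ is a smooth steady force, possibly zero, and $Q\dot W$ is a white noise acting on finitely many Fourier modes. Our assumption on these modes is that of Hairer and Mattingly \cite{HM}. It is recalled in Section 2.

Duan, Lu and Schmalfu{\ss} \cite{DLS1,DLS2} constructed global invariant manifolds for stochastic evolution equations whose nonlinearity is globally Lipschitz, with a constant dominated by a gap in the spectrum of the linear part. Their pseudo-unstable manifold is a Lipschitz graph over the modes above the gap. It is $C^1$ when the nonlinearity is, and it is non-anticipating, that is, determined by the past of the noise. A finite dimensional invariant manifold which attracts all solutions is called an inertial manifold. The theory does not apply to \eqref{NS}: there is no adequate gap, and white noise leaves no deterministic absorbing ball outside which $B$ could be cut off. One would like to know whether only the method fails, or the conclusion as well.

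We show that the conclusion fails. Our results hold for every $\nu>0$, and their precise form is given in Sections 4 and 6. Let $\lambda_1\ge\lambda_2\ge\cdots$ be the Lyapunov exponents of \eqref{NS}, and consider non-anticipating manifolds of dimension $N\geq1$.
\begin{itemize}
\item There is no invariant Lipschitz graph over a fixed $N$-dimensional subspace (Theorem \ref{thm:graph}).
\item If $\lambda_N>-\infty$, no invariant Lipschitz manifold of any shape contains the random attractor (Theorem \ref{thm:main}(a)).
\item If $\lambda_N>-\infty$ and the attractor lies on a $C^1$ manifold which is invariant merely near the attractor, then the attractor is a single point (Theorem \ref{thm:main}(b)). In particular, such a manifold cannot exist when $\lambda_1>0$.
\end{itemize}
We assume no normal hyperbolicity, no rate of attraction, and no bound on the random Lipschitz constants. The exception in the last statement does occur: for $g=0$ and large viscosity, all solutions collapse to one random point \cite{Mat}.

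The results have two limits. The condition $\lambda_N>-\infty$ holds whenever tangent vectors to the manifold decay at most exponentially along typical orbits, and hence for every normally hyperbolic manifold, but we do not prove that it always holds. Also, our proofs depend on the noise and do not settle the deterministic problem.

Our approach rests on orientation. Tangent frames at two points of an invariant manifold either agree or disagree in orientation, and the flow preserves this sign. After a long time the sign can be read off from the two frames and the recent noise alone. On the other hand, the noise can steer two points and their frames close to any prescribed position, so both signs occur near every position. A Lyapunov--Perron argument then shows that, with probability bounded below, the two signs lead to frames which cannot be told apart.

Inertial manifolds were introduced by Foias, Sell and Temam \cite{FST}. Their existence for the two-dimensional Navier--Stokes equations is a long-standing question; see the survey by Zelik \cite{Zel}. Counterexamples for other deterministic parabolic equations, built for the purpose, were found by Mallet-Paret, Sell and Shao \cite{MSS}, Romanov \cite{Rom}, Eden, Kalantarov and Zelik \cite{EKZ}, and Kostianko and Zelik \cite{KZ}. Our use of orientation is a relative of Romanov's comparison of parities at two equilibria.

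For stochastic equations, inertial manifolds were obtained under a global Lipschitz condition and a gap condition by Bensoussan and Flandoli \cite{BF}, Chueshov and Girya \cite{CG}, and Da Prato and Debussche \cite{DD}. Without these conditions one has local manifolds along single stationary orbits \cite{MZZ,LL,GV}, and random attractors of finite Hausdorff dimension \cite{CrF,Deb}. To our knowledge, neither existence nor nonexistence of an inertial manifold was known for \eqref{NS} outside the regime where the attractor is a point.

Several tools are adapted from earlier work. The control of Fourier modes is due to Agrachev and Sarychev \cite{AS}, and we use it in the scaling form of \cite{GHM}. The diagonal operators in Lemma \ref{lem:algebra}, and their use to separate matrix entries, come from the work of Bedrossian and Punshon-Smith \cite{BP} on Galerkin truncations. Proposition \ref{prop:dense} follows the bracket argument of Mattingly and Pardoux \cite{MP}, combined with the notion of true roughness \cite{FS}. Lemma \ref{lem:shadow} is a finite time form of the absolute continuity of stable foliations; compare \cite{LYZ}. The motion of one tangent direction for the full equation has recently been studied in \cite{LLL,PR}.

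Section 2 collects the facts we need about \eqref{NS} and defines inertial manifolds. Section 3 treats the joint motion of two points and two frames. Invariant graphs are excluded in Section 4. Section 5 contains the shadowing argument, and Section 6 applies it to general manifolds.

\section{\bf The Stochastic Equation and Its Random Dynamical System}

In this section, we fix the assumptions and recall the results on random dynamical systems which are used later.

\subsection{The Navier--Stokes Equation with an Additive Noise}

Let $H$ be the space of real $L^2$ functions of mean zero on $\R^2/(2\pi\Z)^2$, with norm $|\cdot|$ and Sobolev norms $|\cdot|_s$. The force $g\in H$ is smooth. Put
\[
B(u,v)=\nabla^\perp\Delta^{-1}u\cdot\nabla v,\qquad L_hv=B(h,v)+B(v,h),
\]
where $\nabla^\perp=(-\partial_2,\partial_1)$. Then
\begin{equation}\label{B}
\langle B(u,v),v\rangle=0,\qquad |\langle B(u,v),v'\rangle|\le C|u|\,|v|_1|v'|_1 .
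\end{equation}
For $k\in\Z^2_*=\Z^2\setminus\{0\}$, write $e_k=e^{ik\cdot x}$, $L_k=L_{e_k}$ and $\cH_k=\operatorname{span}\{\cos k\cdot x,\sin k\cdot x\}$. We have $B(h,h)=0$ for $h\in\cH_k$. With $k\wedge j=k_1j_2-k_2j_1$,
\begin{equation}\label{c}
L_ke_j=c(k,j)e_{j+k},\qquad c(k,j)=(k\wedge j)(|k|^{-2}-|j|^{-2}).
\end{equation}

The process $W$ is a standard Wiener process in $\R^d$. The linear map $Q:\R^d\to H$ has range $\sum_{k\in Z_0}\cH_k$, where $Z_0=-Z_0$ is a finite subset of $\Z^2_*$. Throughout we assume:
\begin{itemize}
\item[(H)] $Z_0$ generates the group $\Z^2$ and contains two vectors of different lengths.
\end{itemize}
An example is $Z_0=\{\pm(1,0),\pm(1,1)\}$. By \cite[Section 4]{HM}, (H) implies that every $k\in\Z^2_*$ is obtained from $Z_0$ by repeatedly forming sums $j+l$ with $c(j,l)\ne0$. In view of \eqref{c}, this gives the following property.
\begin{itemize}
\item[(H$'$)] Suppose that a linear space contains the range of $Q$, and contains $L_hh'$ for all $h\in\cH_j$, $h'\in\cH_l$ whenever it contains $\cH_j$ and $\cH_l$. Then it contains every $\cH_k$.
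\end{itemize}

Let $\W$ be the space of continuous paths $\xi:[0,1]\to\R^d$ with $\xi(0)=0$, with the supremum norm and the Wiener measure. Let $\W^1$ be its Cameron--Martin space. For each $\xi\in\W$, equation \eqref{NS} with $W=\xi$ is a deterministic equation for $w-Q\xi$. We denote by $f(\xi,x)$ the solution at time one with $w(0)=x$.

\begin{lemma}\label{lem:f}
i) The map $f:\W\times H\to H$ is $C^\infty$. Each $f(\xi,\cdot)$ is injective, and each $D_xf(\xi,x)$ is compact and injective.\\
ii) For $k=1,2,3$,
\[
\sup_{|y-x|\le1}\|D_x^kf(\xi,y)\|\le\exp\big(Ce^{C\|\xi\|}(1+|x|^2)\big).
\]
iii) The solution $w(t)$ and the solutions $v(t)$ of the linearized equation $\partial_tv=\nu\Delta v-L_wv$ are jointly continuous in $t$ and the data. For $t>0$, both $w-Q\xi$ and $v$ are $C^1$ in $t$ with values in every Sobolev space. For smooth initial data this holds up to $t=0$.
\end{lemma}

\begin{proof}
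These facts are standard \cite{CoF,KS}, and we only indicate the estimates. The function $u=w-Q\xi$ satisfies
\[
\tfrac{d}{dt}|u|^2+\nu|u|_1^2\le C(1+\|\xi\|)|u|^2+C(1+\|\xi\|)^4 .
\]
Hence $I=\int_0^1|w|_1^2dt\le Ce^{C\|\xi\|}(1+|x|^2)$. Let $\mathcal X=C([0,1];H)\cap L^2(0,1;H^1)$. By \eqref{B}, the linearized equation with a source in $L^2(0,1;H^{-1})$ has a solution operator into $\mathcal X$ of norm at most $Ce^{CI}$, and $B$ maps $\mathcal X\times\mathcal X$ boundedly into $L^2(0,1;H^{-1})$. Smoothness follows from the implicit function theorem. Each higher derivative solves the linearized equation with a source that is bilinear in lower ones, which gives ii). Parabolic regularity gives iii) and compactness. Injectivity is backward uniqueness.
\end{proof}

\subsection{The Random Attractor}

We cut the noise into its increments $\omega_j\in\W$ over the intervals $[j,j+1]$. Thus $\Omega=\W^{\Z}$, with the product measure $\PP$ and the shift $\theta$. The cocycle is
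\[
\phi(n,\omega,\cdot)=f(\omega_{n-1},\cdot)\circ\dots\circ f(\omega_0,\cdot).
\]
The \emph{past} of $\omega$ is $(\omega_j)_{j<0}$.

Equation \eqref{NS} has a random attractor \cite{CrF}. This is a nonempty compact set $\cA(\omega)$, depending measurably on the past, such that almost surely $\phi(1,\omega,\cA(\omega))=\cA(\theta\omega)$ and
\begin{equation}\label{attr}
\sup_{|x|\le R}\operatorname{dist}\big(\phi(n,\theta^{-n}\omega,x),\cA(\omega)\big)\to0\quad\text{as }n\to\infty,\text{ for every }R .
\end{equation}
The usual construction, in which one subtracts a strongly damped Ornstein--Uhlenbeck process, applies to the vorticity by the first identity in \eqref{B}.

\begin{lemma}\label{lem:shape}
Almost surely, $\cA(\omega)$ is connected and every double covering of $\cA(\omega)$ is trivial.
\end{lemma}

\begin{proof}
By recurrence, some ball $\mathbb B$ contains $\cA(\theta^{-n}\omega)$ for infinitely many $n$. Given a neighborhood $\cO$ of $\cA(\omega)$, we can therefore choose $n$ so that the map $\phi=\phi(n,\theta^{-n}\omega,\cdot)$ satisfies $\cA(\omega)\subset\phi(\mathbb B)\subset\cO$ and $\cA(\theta^{-n}\omega)\subset\mathbb B$. Since $\phi(\mathbb B)$ is connected and $\cO$ is arbitrary, $\cA(\omega)$ is connected.

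A double covering of the compact set $\cA(\omega)$ is induced by a continuous map into a real projective space of finite dimension. This map, and with it the covering, extends to some neighborhood $\cO$. The pullback by $\phi$ to the convex set $\mathbb B$ is trivial. Since $\phi$ maps $\cA(\theta^{-n}\omega)$ homeomorphically onto $\cA(\omega)$, the original covering is trivial.
\end{proof}

\subsection{Lyapunov Exponents}

Fix an ergodic stationary measure $\mu$ of the Markov chain $x_{j+1}=f(\omega_j,x_j)$. Such a measure exists, and It\^o's formula gives $\int|x|^2d\mu<\infty$. For $g=0$, equation \eqref{NS} has only one invariant measure \cite{HM}, but we shall not need uniqueness. Let $(\omega_j,x_j)_{j\in\Z}$ be the corresponding stationary ergodic process. For each $n$, the noise $(\omega_j)_{j\ge n}$ is independent of $(\omega_{j-1},x_j)_{j\le n}$.

A stationary sequence $\ell_j\geq1$ is \emph{tempered} if $|j|^{-1}\log\ell_j\to0$ almost surely. At $(\xi,x)=(\omega_j,x_j)$, the bound in Lemma \ref{lem:f} ii) has an integrable logarithm, so it is tempered. We use the multiplicative ergodic theorem in the following form; see Lian and Lu \cite{LL}.

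\begin{lemma}\label{lem:met}
Let $(A_j)$ be a stationary ergodic sequence of compact injective operators on a separable Hilbert space, with $\log^+\|A_0\|$ integrable. It has Lyapunov exponents, listed with multiplicity, which are nonrandom and tend to $-\infty$. Let $\eta\in\R$ not be an exponent. Then there are numbers $\beta<\eta<\alpha$, stationary splittings $E_j^+\oplus E_j^-$ with projections $P_j^\pm$, stationary norms $\|\cdot\|_j$, and a tempered sequence $\ell_j$, such that $\dim E_j^+$ is the number of exponents larger than $\eta$, and
\begin{equation}\label{dich}
\begin{gathered}
A_jE_j^+=E_{j+1}^+,\qquad A_jE_j^-\subset E_{j+1}^-,\\
|v|\le\|v\|_j=\max\{\|P_j^+v\|_j,\|P_j^-v\|_j\}\le\ell_j|v|,\\
\|A_jv\|_{j+1}\ge e^\alpha\|v\|_j\ \text{ on }E_j^+,\qquad
\|A_jv\|_{j+1}\le e^\beta\|v\|_j\ \text{ on }E_j^- .
\end{gathered}
\end{equation}
\end{lemma}

The norms are the usual Lyapunov norms. We write $\lambda_1\ge\lambda_2\ge\cdots\ge-\infty$ for the exponents of $A_j=D_xf(\omega_j,x_j)$. Thus $\lambda_N$ is the growth rate of the $N$-th singular value of $A_{n-1}\cdots A_0$.

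\subsection{Definition of Inertial Manifolds}

A set $M\subset H$ is a \emph{Lipschitz manifold} of dimension $N$ if it is a topological $N$-manifold in the relative topology, and each of its points lies in an open ball $\cO$ for which there is a bounded linear map $\pi:H\to\R^N$ with
\[
|y-y'|\le C|\pi(y-y')|\qquad\text{for }y,y'\in M\cap\cO .
\]
By invariance of domain, this says that $M$ is locally a Lipschitz graph. Every embedded $C^1$ submanifold is a Lipschitz manifold.

\begin{definition}\label{def:IM}
A family $M(\omega)$ of Lipschitz manifolds of dimension $N$ is \emph{non-anticipating} if $M(\omega)$ is covered by countably many bi-Lipschitz maps $\psi_j(\omega,\cdot)$ from the open unit ball of $\R^N$ onto open subsets of $M(\omega)$, each depending measurably on the past. It is \emph{invariant} if almost surely
\[
\phi(1,\omega,M(\omega))\subset M(\theta\omega).
\]
It is an \emph{inertial manifold} if it is non-anticipating, invariant, and contains $\cA(\omega)$.

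A family containing $\cA(\omega)$ is \emph{locally invariant} if almost surely $\phi(1,\omega,\cdot)$ maps some neighborhood of $\cA(\omega)$ in $M(\omega)$ into $M(\theta\omega)$.
\end{definition}

One usually asks that $M(\omega)$ be closed, invariant for all real times, and attract bounded sets exponentially. Such a manifold contains $\cA(\omega)$, so Definition \ref{def:IM} asks for less.

We shall use the following consequence of degree theory. An injective continuous map from a connected open subset of $\R^N$ into $\R^N$ is open, and it either preserves orientation everywhere or reverses it everywhere. At any point where it is differentiable with nonzero Jacobian, the sign of the Jacobian tells which.

\section{\bf The Motion of Two Points and Two Frames}

In this section, we prove that the noise controls two solutions together with any finite number of tangent vectors.

Fix $N\ge1$. We identify $H^N$ with the linear maps $\R^N\to H$, and call $V\in H^N$ a \emph{frame} if it is injective. A \emph{state} is an element $U=(x,x',V,V')$ of $\HH=H\times H\times H^N\times H^N$. We write $\Phi_t^\xi U$ for the state at time $t$ when $x$ and $x'$ evolve by \eqref{NS} with the same path $\xi$, and $V$ and $V'$ evolve by the linearized equations along these two solutions. Define $\Lambda_U:\R^{2N+1}\to H$ by
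\[
\Lambda_U(a,a',b)=Va+V'a'+b(x'-x).
\]
A state is \emph{proper} if $x\ne x'$ and $V,V'$ are frames. By backward uniqueness, proper states remain proper. A state is \emph{generic} if $\Lambda_U$ is injective. Generic states form an open dense set.

Let $\Pi_n$ be the projection onto the modes $|k|\le n$. We regard operators on $\Pi_nH$ as operators on $H$ which vanish on the other modes. Put $D_k=[L_k,L_{-k}]$, so that $[L_{\cos k\cdot x},L_{\sin k\cdot x}]=\frac i2D_k$.

\begin{lemma}\label{lem:algebra}
The operators $iD_k$ and $[iD_k,L_h]$, for $h\in\cH_m$ and $k,m\in\Z^2_*$, are bounded on $H$. The norm closure $\mathfrak g$ of the real Lie algebra they generate contains every traceless operator on $\Pi_nH$, for every $n$.
\end{lemma}

\begin{proof}
By \eqref{c}, $D_ke_j=d_j(k)e_j$, where $d_j(k)=0$ for $k=\pm j$ and otherwise
\[
d_j(k)=(k\wedge j)^2\big(|k|^{-2}-|j|^{-2}\big)\big(|j-k|^{-2}-|j+k|^{-2}\big).
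\]
We have $d_{-j}=-d_j$, and $d_j(k)=O(1/|j|)$ for fixed $k$. Since $c(m,j)=O(|j|)$, the operators $D_k$ and $[D_k,L_m]$ are bounded. They belong to the complexification $\mathfrak g_{\mathbb C}$. Let $I_{a,b}$ send $e_b$ to $e_a$ and annihilate the other modes. It suffices to show that $I_{a,b}\in\mathfrak g_{\mathbb C}$ for $a\ne b$.

As a rational function of $k\in\R^2$, $d_j$ is smooth away from $0$ and $\pm j$. Near $k=j$,
\[
d_j(j+y)=-\frac{2(y\wedge j)^2(y\cdot j)}{|j|^4|y|^2}+O(|y|^2),
\]
so it is not differentiable there. A rational function which vanishes at all but finitely many lattice points is zero. Hence the functions $d_j$ on $\Z^2_*$, with one $j$ taken from each pair $\pm j$, are linearly independent.

Fix $j,l$ with $j\wedge l\ne0$, and put $m=-j-l$. Consider operators of the form $e_a\mapsto\varrho(a)e_{a+m}$, where $a\ne0,-m$. Commutation with $D_k$ multiplies the weight $\varrho(a)$ by
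\[
\delta_k(a)=d_{a+m}(k)-d_a(k)=-d_a(k)-d_{-a-m}(k).
\]
By linear independence, $\delta_k(j)\neq0$ for some $k$, and $\delta_k(a)=\delta_k(j)$ for all $k$ exactly when $a\in\{j,l\}$. Each $\delta_k$ tends to zero at infinity. The indicator function of $\{j,l\}$ is therefore a uniform limit of polynomials in the $\delta_k$. We apply the corresponding iterated commutators to $[D_k,L_m]$, with $\delta_k(j)\ne0$, and use $m\wedge j=j\wedge l=-m\wedge l$. This shows that $\mathfrak g_{\mathbb C}$ contains
\[
X_{j,l}=p(j,l)I_{-l,j}-p(l,j)I_{-j,l},\qquad p(j,l)=|j+l|^{-2}-|j|^{-2}.
\]

Now let $j\wedge n\ne0$, and let $l$ be parallel to neither $j$ nor $n$. Then
\[
[X_{-l,n},X_{j,l}]=p(j,l)p(-l,n)I_{-n,j}-p(n,-l)p(l,j)I_{-j,n}.
\]
Take $l=sy$ with $y\in\Z_*^2$ fixed and $s\to\infty$. After multiplication by $-s^3|y|^4/2$, this commutator converges to
\[
(n\cdot y)|j|^{-2}I_{-n,j}+(j\cdot y)|n|^{-2}I_{-j,n}.
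\]
Two independent choices of $y$ give $I_{-n,j}\in\mathfrak g_{\mathbb C}$. So $I_{a,b}\in\mathfrak g_{\mathbb C}$ when $a\wedge b\ne0$. If $a\ne b$ are parallel, we use $I_{a,b}=[I_{a,j},I_{j,b}]$ with $j\wedge a\ne0$.
\end{proof}

\begin{proposition}\label{prop:control}
If $U$ is proper and $\cO\subset\HH$ is nonempty and open, then the set of $\xi\in\W$ with $\Phi_1^\xi U\in\cO$ has positive Wiener measure.
\end{proposition}

\begin{proof}
This set is open in $\W$, so we only need to show that it is nonempty.

\emph{Step 1: Attainable maps.} A continuous affine map $Gw=G_0w+h$ of $H$ acts on states by $GU=(Gx,Gx',G_0V,G_0V')$. We call $G$ \emph{attainable} if for every state $U$ and every $\eps>0$ there are $t\in(0,\eps)$ and $\xi$ with $|\Phi_t^\xi U-GU|<\eps$. By continuity, compositions and pointwise limits of attainable maps are attainable. It suffices to check the definition for smooth $U$, since a short evolution with $\xi=0$ makes $U$ smooth and changes it little.

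We shall meet rescaled equations of the form
\begin{equation}\label{scaled}
\partial_tu=\eps\big(\nu\Delta u-B(u,u)+g\big)-a_\eps L_hu+p_\eps ,
\end{equation}
where $h$ is smooth, $\eps\downarrow0$, $a_\eps\to a$, and $p_\eps\to p$ in $C^\infty$. Let $v$ solve the linearization of \eqref{scaled}. Let $\bar u,\bar v$ solve $\partial_t\bar u=-aL_h\bar u+p$ and $\partial_t\bar v=-aL_h\bar v$, with the same smooth initial data as $u,v$. Then $\bar u,\bar v$ are smooth, and on bounded time intervals \eqref{B} gives
\begin{align*}
\tfrac d{dt}|u-\bar u|^2+\eps\nu|u-\bar u|_1^2&\le C|u-\bar u|^2+o(1),\\
\tfrac d{dt}|v-\bar v|^2&\le C(1+\eps|u|_1^2)|v-\bar v|^2+C\eps|u|_1^2+o(1).
\end{align*}
The first inequality shows that $u\to\bar u$ in $H$ and $\eps\int|u|_1^2dt\to0$. The second then shows that $v\to\bar v$ in $H$.

\emph{Step 2: Translations and the groups $e^{tL_h}$.} Let $\mathcal T$ be the linear space of trigonometric polynomials $h$ such that translation by every real multiple of $h$ is attainable. A linear path $\xi$ with a given increment over the time $\eps$ leads, after rescaling time, to \eqref{scaled} with $a_\eps=0$ and $p$ in the range of $Q$. So $\mathcal T$ contains this range.

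Let $h\in\mathcal T$ and $t>0$. Translate by $\lambda h$, evolve with $\xi=0$ for the time $\eps t$, and translate back. This gives \eqref{scaled} with
\[
a_\eps=\eps\lambda,\qquad p_\eps=\eps\lambda\nu\Delta h-\eps\lambda^2B(h,h).
\]
Taking $\eps=\lambda^{-2}\to0$, we see that translation by $-tB(h,h)$ is attainable. For $h\in\cH_j$ and $h'\in\cH_l$ we have $B(h\pm h',h\pm h')=\pm L_hh'$. Hence (H$'$) applies, and $\mathcal T$ contains every $\cH_k$. Passing to limits, all translations of $H$ are attainable.

Next take $h\in\cH_k$ and $\eps=\lambda^{-1}\to0$. Since $B(h,h)=0$, the limit map is $e^{-tL_h}$ followed by a translation. Replacing $h$ by $-h$ as well, we find that $e^{tL_h}$ is attainable for all real $t$.

\emph{Step 3: Linear maps.} Let $X$ and $Y$ each be one of the operators $L_h$, $h\in\cH_k$, or $iD_k$. Each is the sum of a derivative along a smooth divergence free field, possibly zero, and an operator bounded on all Sobolev spaces. So each generates a group on every Sobolev space, with norm on $H$ at most $e^{C|t|}$. We claim that if these two groups are attainable and $[X,Y]$ is bounded, then $e^{t[X,Y]}$ is attainable. Indeed, the attainable group $e^{sX}e^{tY}e^{-sX}$ has the generator $Y+C_s$, where
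\[
C_s=\int_0^se^{rX}[X,Y]e^{-rX}dr
\]
is bounded. By Trotter's formula, $(e^{t(Y+C_s)/n}e^{-tY/n})^n\to e^{tC_s}$ strongly. Finally, $e^{tC_s/s}\to e^{t[X,Y]}$ strongly as $s\to0$. This proves the claim.

Applying the claim twice, we see that $iD_k$ and $[iD_k,L_h]$ generate attainable groups. The bounded operators with this property form a norm closed Lie algebra, by the Lie product and commutator formulas. By Lemma \ref{lem:algebra}, every element of $SL(\Pi_nH)$, extended by the identity, is attainable.

Let $S\subset H$ have finite dimension, and let $G:S\to H$ be linear and injective. For large $n$ there is an element of $SL(\Pi_nH)$ which sends $\Pi_nv$ to $\Pi_nGv$ for all $v\in S$. These elements converge to $G$ on $S$. Taking for $S$ the range of $\Lambda_U$, we conclude that for every $y\in H$ the state
\begin{equation}\label{reach}
(y,\;y+G(x'-x),\;GV,\;GV')
\end{equation}
can be approximated from $U$ in arbitrarily short time. In particular, from a generic state one can approximate every generic state, and hence every state, in arbitrarily short time.

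\emph{Step 4: Reaching a generic state.} Let $U$ be proper and $\eps\in(0,1)$. Among the states $\Phi_t^\xi U$ with $1-\eps<t<1$, choose one, $U_1=(x,x',V,V')$, for which the rank $r$ of $\Lambda_{U_1}$ is maximal. We claim that $U_1$ is generic.

Suppose not. Put $z=x'-x$, and let $S$ be the range of $\Lambda_{U_1}$. The kernel of $\Lambda_{U_1}$ contains an element $(a,a',b)$ with
\[
q=Va-V'a'\ne0 .
\]
Indeed, if a nonzero element has $q=0$, then $2Va=-bz$ with $b\neq0$. So $z$ lies in the range of $V$, and we may use instead the element with $Va=z$, $a'=0$, $b=-1$.

Write $(\zeta_1,\zeta_2)$ for the coordinates on the torus, and define an injective map $G$ on $S$ as follows. If $z$ and $q$ are independent, put $Gz=\cos\zeta_1$ and $Gq=\cos2\zeta_2$. Otherwise put $Gz=\cos\zeta_1+\cos2\zeta_2$. Send the remaining vectors of a basis of $S$ to distinct functions $\cos j\zeta_1$, $j\ge2$. In both cases $L_{Gz}Gq$ is a nonzero multiple of $\sin\zeta_1\sin2\zeta_2$, so it does not lie in $GS$.

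Let $U_2$ be the state \eqref{reach} obtained from $U_1$ with $y=0$, and put $\Lambda(t)=\Lambda_{\Phi^0_tU_2}$. For small $t$, the state $\Phi_t^0U_2$ is a limit of states reached from $U$ at times in $(1-\eps,1)$. Hence $\Lambda(t)$ has rank at most $r$, with equality at $t=0$. It follows that $\Lambda'(0)$ maps the kernel of $\Lambda(0)$ into its range $GS$. However, the two solutions starting at $0$ and $Gz$ have a difference whose time derivative at $t=0$ is $(\nu\Delta-L_m)Gz$, where $m=Gz/2$. The linearized equations at these two points involve $L_m-\frac12L_{Gz}$ and $L_m+\frac12L_{Gz}$. Therefore
\[
\Lambda'(0)(a,a',b)=(\nu\Delta-L_m)\Lambda(0)(a,a',b)+\tfrac12L_{Gz}Gq=\tfrac12L_{Gz}Gq\notin GS .
\]
This contradiction proves the claim.

By Steps 3 and 4, we can come as close as we wish to a given point of $\cO$ at a time in $(1-\eps,1)$. If $\eps$ is small, the evolution with constant $\xi$ during the remaining time stays in $\cO$.
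\end{proof}

Let $\W_0$ be the set of $\xi\in\W$ which are H\"older continuous with exponent $2/5$ and satisfy
\begin{equation}\label{rough}
\limsup_{s\downarrow t}\frac{|a\cdot(\xi(s)-\xi(t))|}{(s-t)^{1/2}}>0
\quad\text{for all rational }t\in(0,1)\text{ and all }a\ne0 .
\end{equation}
By scaling and Blumenthal's law, for fixed $t$ the vector $(\xi(s)-\xi(t))/(s-t)^{1/2}$ almost surely visits every rational ball at times $s$ arbitrarily close to $t$. So $\W_0$ has full measure.

\begin{proposition}\label{prop:dense}
If $\xi\in\W_0$ and $\Phi_1^\xi U$ is generic, then $D_\xi\Phi_1^\xi U:\W^1\to\HH$ has dense range.
\end{proposition}

\begin{proof}
Consider polynomial vector fields $X$ on the space of smooth functions in $H$, with the bracket $[X,Y]=DY\,X-DX\,Y$. The lift
\[
\hat X(U)=(X(x),X(x'),DX(x)V,DX(x')V')
\]
preserves brackets. Let $F(w)=\nu\Delta w-B(w,w)+g$, and let $q_1,\dots,q_d$ be the columns of $Q$, viewed as constant fields. Then $U_t=\Phi_t^\xi U$ solves $dU_t=\hat F(U_t)dt+\sum_k\hat q_k\,d\xi_k$.

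Let $\Psi_1\in\HH$ be orthogonal to the range, and let $\Psi_t$ solve the adjoint equation $\partial_t\Psi=-D\hat F(U_t)^*\Psi$ backward from time one. For $t\in(0,1)$, $\Psi_t$ is $C^1$ in $t$ with values in every Sobolev space. Define
\[
\mathfrak a=\{X:\ \langle\Psi_t,\hat X(U_t)\rangle=0\text{ for all }t\in(0,1)\}.
\]
The variation of constants formula shows that $q_k\in\mathfrak a$.

Let $X\in\mathfrak a$. Expanding the defining identity at time $s$ about time $t$, we get
\[
\sum_k\langle\Psi_t,D\hat X(U_t)\hat q_k\rangle\,(\xi_k(s)-\xi_k(t))=O(|s-t|^{4/5}).
\]
By \eqref{rough} and continuity in $t$, $[q_k,X]\in\mathfrak a$. Iterating this and using Taylor's formula, we obtain $\langle\Psi_t,\hat X(U_t+\hat q)\rangle=0$ for all $t$ and all $q$ in the range of $Q$. Choose $q=Q\xi(t_0)-Q\xi(t)$. Then $U_t+\hat q$ is $C^1$ in $t$, with derivative $\hat F(U_t)$. Differentiating at $t=t_0$ gives $[F,X]\in\mathfrak a$.

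By the Jacobi identity, $\mathfrak a$ therefore contains the ideal generated by the $q_k$ in the Lie algebra generated by $F$ and the $q_k$. For constant fields,
\[
[h,F](w)=\nu\Delta h-L_hw,\qquad [h',[h,F]]=-L_hh' .
\]
So, by (H$'$), this ideal contains every $\cH_k$. It then contains the linear fields $L_h$, $h\in\cH_k$, and all their commutators.

Write $\Psi_t=(\varphi,\varphi',\chi,\chi')$ and $U_t=(x,x',V,V')$. The constant fields give $\varphi+\varphi'=0$. The linear fields then give
\[
\langle\varphi',X(x'-x)\rangle+\langle\chi,XV\rangle+\langle\chi',XV'\rangle=0
\]
for all $X\in\mathfrak g$, by continuity in the operator norm. By Lemma \ref{lem:algebra}, the restrictions of $\mathfrak g$ to a finite dimensional subspace $S$ are dense among the linear maps $S\to H$. For $t$ close to one, $U_t$ is generic, and hence $\varphi'$, $\chi$ and $\chi'$ vanish. Letting $t\to1$, we get $\Psi_1=0$.
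\end{proof}

\section{\bf Lipschitz Invariant Graphs}

In this section, we exclude invariant manifolds of the form constructed in \cite{DLS1,DLS2}. No condition on the Lyapunov exponents is needed, and the graph need not contain the attractor.

\begin{theorem}\label{thm:graph}
Assume {\rm(H)} and let $\nu>0$. Let $P$ be a bounded projection in $H$ of finite rank $N\ge1$. There is no family
\[
M(\omega)=\{p+h(p,\omega)\ |\ p\in O(\omega)\}
\]
which depends only on the past and satisfies $\phi(1,\omega,M(\omega))\subset M(\theta\omega)$ almost surely, where $O(\omega)$ is a nonempty connected open subset of $PH$ and $h(\cdot,\omega):O(\omega)\to\ker P$ is Lipschitz.
\end{theorem}

\begin{proof}
Suppose that such a family exists. By Fubini's theorem, we can fix a past so that, for almost every $\xi$, the set $f(\xi,M(\omega))$ lies in a graph over $PH$. Write $\psi(p)=p+h(p,\omega)$. Since $f(\xi,\cdot)$ is injective, the map
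\[
G_\xi(p)=Pf(\xi,\psi(p))
\]
is injective and continuous on $O(\omega)$ for almost every $\xi$.

By Rademacher's theorem, $\psi$ is differentiable at two distinct points $p,p'$. The state $(\psi(p),\psi(p'),D\psi(p),D\psi(p'))$ is proper. By Proposition \ref{prop:control}, there is a set of $\xi$ of positive measure on which
\[
\det DG_\xi(p)>0>\det DG_\xi(p').
\]
This is impossible for an injective continuous map on a connected open set.
\end{proof}

\section{\bf Shadowing and the Sign of a State}

A general manifold may fold without ceasing to be a manifold, so the argument of Section 4 does not apply to it. In this section, we show that a small change of the noise can make nearby states shadow each other, and that no notion of sign can survive this.

We begin with a deterministic lemma. Let $g_0,\dots,g_{n-1}$ be $C^1$ maps of a Hilbert space. Fix $K\ge1$, $R\ge1$, $\sigma,\rho\in(0,1)$, numbers $\beta<\eta<\alpha$, and $\tau>0$ with
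\begin{equation}\label{tau}
e^\beta+\tau<e^\eta<e^\alpha-\tau,\qquad \tau\le\min\{1,e^\alpha/2\}.
\end{equation}
Let $r_j=r_0e^{\eta j}$, where $0<r_0\le\sigma\rho/2$.

An orbit $u_0,\dots,u_n$ of these maps is \emph{regular} if there are operators $A_j$, splittings with $\dim E_j^+=K$, and norms which satisfy \eqref{dich} with $\ell_n\le R$, and numbers $\tau_j$ such that
\begin{equation}\label{reg}
\|Dg_j(y)-A_j\|\le\tau_j\quad\text{for }|y-u_j|\le2r_j,\qquad\sum_j\tau_j\le\tau .
\end{equation}
The operator norm here is taken from $\|\cdot\|_j$ to $\|\cdot\|_{j+1}$. A $C^1$ map $\iota$ on $\R^K$ is \emph{admissible at $b$} for this orbit if there is a linear map $T:\R^K\to E_0^+$ such that, for all $h\in\R^K$,
\begin{equation}\label{adm}
\sigma|h|\le|Th|\le\sigma^{-1}|h|,\qquad
\|D\iota(b')h-Th\|_0\le\tfrac14\|Th\|_0\quad\text{for }|b'-b|<2\rho .
\end{equation}

\begin{lemma}\label{lem:shadow}
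Let $\iota,\tilde\iota$ be $C^1$ maps on $\R^K$, and let $u_j(b)$, $\tilde u_j(b)$ be the orbits starting at $\iota(b)$, $\tilde\iota(b)$. Let $\Gamma\subset\R^K$. Assume that for every $b\in\Gamma$ the orbit $u_j(b)$ is regular, both $\iota$ and $\tilde\iota$ are admissible at $b$ for it, and $\|\tilde\iota(b)-\iota(b)\|_0\le r_0/4$. Put
\[
\tilde\Gamma_b=\{b'\ |\ |b'-b|<\rho,\ |\tilde u_j(b')-u_j(b)|\le r_j\text{ for }0\le j\le n\}.
\]
Then $\bigcup_{b\in\Gamma}\tilde\Gamma_b$ contains a Borel set of volume at least $C^{-1}\vol^*\Gamma$. Here $\vol^*$ is outer Lebesgue measure, and $C$ depends only on $K$, $R$ and $\sigma$.
\end{lemma}

\begin{proof}
Fix $b\in\Gamma$ and write $u_j=u_j(b)$. Let $J$ be the absolute value of the determinant of $A_{n-1}\cdots A_0:E_0^+\to E_n^+$, taken with respect to the Hilbert norm. Put
\[
\Gamma_b=\{b'\ |\ |b'-b|<2\rho,\ |u_j(b')-u_j|\le2r_j\text{ for }0\le j\le n\}.
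\]
We shall prove that
\begin{equation}\label{vols}
\vol\Gamma_b\le Cr_n^K/J,\qquad \vol\tilde\Gamma_b\ge C^{-1}r_n^K/J .
\end{equation}

\emph{Step 1: Distortion.} By \eqref{tau}, any operator within $\tau$ of $A_j$ maps the nonzero vectors of the cone $\|P_j^-v\|_j\le\|P_j^+v\|_j$ to nonzero vectors of the next cone. By \eqref{adm}, the tangent vectors and secants of $\iota$ on $|b'-b|<2\rho$ lie in the initial cone. For two points of $\Gamma_b$, the difference of the orbits evolves by averages of $Dg_j$, to which \eqref{reg} applies. Hence
\[
\Theta(b')=P_n^+(u_n(b')-u_n)
\]
is injective on $\Gamma_b$.

For $b'\in\Gamma_b$, the tangent plane at time $j$ is the graph of a map $\Sigma_j:E_j^+\to E_j^-$ of norm at most one. In the coordinates $E_j^+$ and $E_{j+1}^+$, the derivative of $g_j$ on this plane is $A_j(I+X_j)$, where
\[
X_j=(A_j|E_j^+)^{-1}P_{j+1}^+(Dg_j-A_j)(I+\Sigma_j),\qquad\|X_j\|\le e^{-\alpha}\tau_j .
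\]
Thus $\sum_j|\log|\det(I+X_j)||\le2K\sum_je^{-\alpha}\tau_j\le K$. Together with \eqref{adm}, this shows that the Jacobian of $\Theta$ on $\Gamma_b$ lies between $J/C$ and $CJ$. Since $|\Theta|\le2Rr_n$ there, the area formula gives the first bound in \eqref{vols}. The same Jacobian bound holds on $\tilde\Gamma_b$ for $\tilde\Theta(b')=P_n^+(\tilde u_n(b')-u_n)$.

\emph{Step 2: The Lyapunov--Perron problem.} Let $e\in E_0^+$ with $\|e\|_0\le r_0$, and let $T$ be the map in \eqref{adm} for $\tilde\iota$. The map
\[
h\mapsto h+T^{-1}\big(e-P_0^+(\tilde\iota(b+h)-u_0)\big)
\]
is a contraction, with constant $1/4$, of the ball $\|Th\|_0\le5r_0/3$. On this ball $|h|<\rho$. At the fixed point put $G(e)=P_0^-(\tilde\iota(b+h)-u_0)$. Then $\|G(e)\|_0\le2r_0/3$, and $G$ has Lipschitz constant at most $1/3$.

Let $N_j(v)=g_j(u_j+v)-u_{j+1}-A_jv$. It vanishes at zero and has Lipschitz constant $\tau$ on $\|v\|_j\le r_j$. Given $p\in E_n^+$ with $\|p\|_n\le r_n$, consider the following system for $v_j=v_j^++v_j^-$, where $0\le j<n$:
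\begin{align*}
v_n^+&=p,& v_j^+&=(A_j|E_j^+)^{-1}\big(v_{j+1}^+-P_{j+1}^+N_j(v_j)\big),\\
v_0^-&=G(v_0^+),& v_{j+1}^-&=A_jv_j^-+P_{j+1}^-N_j(v_j).
\end{align*}
The right hand sides map the unit ball of the norm $\max_j\|v_j\|_j/r_j$ into itself, with Lipschitz constant
\[
\max\{e^{-\alpha}(e^\eta+\tau),\ e^{-\eta}(e^\beta+\tau),\ 1/3\}<1 .
\]
For the fixed point, $u_j+v_j$ is an orbit $\tilde u_j(b')$ with $b'\in\tilde\Gamma_b$ and $\tilde\Theta(b')=p$. Hence $\tilde\Theta(\tilde\Gamma_b)$ contains the ball $|p|\le r_n/R$ of $E_n^+$. The area formula gives the second bound in \eqref{vols}.

\emph{Step 3: Covering.} Choose a maximal family of points $b_i\in\Gamma$ for which the sets $\tilde\Gamma_{b_i}$ are disjoint. It is countable, since these sets have positive volume. For each $b\in\Gamma$, the set $\tilde\Gamma_b$ meets some $\tilde\Gamma_{b_i}$, and then $b\in\Gamma_{b_i}$ by the triangle inequality. Therefore
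\[
\vol^*\Gamma\le\sum_i\vol\Gamma_{b_i}\le C^2\vol\bigcup_i\tilde\Gamma_{b_i}.\qedhere
\]
\end{proof}

We next describe a countable family of rules for attaching a sign to a state. An \emph{atlas} is a nonempty finite collection of pairs $(\cO_k,\pi_k)$. Here $\cO_k$ is an open ball of rational radius, with center in a fixed countable dense subset of $H$, and $\pi_k$ belongs to a fixed countable dense set of bounded linear maps $H\to\R^N$. We write $\frac12\cO_k$ for the concentric ball of half the radius. Enumerate the atlases by $i=1,2,\dots$, so that each occurs infinitely often.

\begin{definition}\label{def:sign}
Let $(\cO_k,\pi_k)$ be the $i$-th atlas. A point $y$ with a frame $V$ has \emph{$i$-sign} $s\in\{+1,-1\}$ if $y\in\bigcup_k\frac12\cO_k$ and, for every $k$ with $y\in\cO_k$,
\[
|Va|\le i\,|\pi_kVa|\quad\text{for all }a\in\R^N,\qquad\operatorname{sign}\det(\pi_kV)=s .
\]
A state $(x,x',V,V')$ has an $i$-sign if both $(x,V)$ and $(x',V')$ have one. Its $i$-sign is then their product.
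\end{definition}

For a state $U$, write $U_{(n)}=\Phi_1^{\omega_{n-1}}\cdots\Phi_1^{\omega_0}\Phi_1^{\omega_{-1}}U$. This is the state at time $n$ which starts from $U$ at time $-1$.

\begin{proposition}\label{prop:nosign}
Assume that $\lambda_N>-\infty$. Let $i_n=i_n(\omega_0,\dots,\omega_{n-1})$ be a tight sequence of random positive integers, and let $\mathcal N$ be an infinite set of positive integers. Let $\cU^\pm$ be the set of states $U$ such that
\[
\PP\big(U_{(n)}\text{ has $i_n$-sign }\pm1\big)\to1\qquad\text{as }n\to\infty\text{ in }\mathcal N .
\]
Then $\cU^+$ and $\cU^-$ are not both dense in $\HH$.
\end{proposition}

\begin{proof}
Suppose that both are dense. We construct a reference orbit which can be shadowed from either set.

\emph{Step 1: The reference orbit.} Take two copies $(x_j)$ and $(x_j')$ of the stationary process, independent up to time $-1$ and driven by the same noise $\omega_j$ for $j\ge-1$. By Proposition \ref{prop:control}, $\mu$ is not a point mass. So $x_{-1}\ne x_{-1}'$ with positive probability.

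Fix $\gamma>\lambda_1+1$. Choose $\kappa>1$ such that $\gamma-\kappa<\lambda_N$ and $-\kappa<\lambda_1$, and such that neither $-\kappa$ nor $\gamma-\kappa$ is a Lyapunov exponent. Let $\ff(\xi,U)$ be $\Phi_1^\xi U$ with both frames multiplied by $e^{-\gamma}$. This factor affects neither signs nor genericity, and Proposition \ref{prop:dense} holds for $\ff$.

The sequence $(x_j,x_j',0,0)$ is an orbit of the maps $g_j=\ff(\omega_j,\cdot)$. The derivative $\mathbf A_j$ along it is block diagonal. Its blocks are $D_xf(\omega_j,x_j)$, $D_xf(\omega_j,x_j')$, and $N$ copies of each of these multiplied by $e^{-\gamma}$. Apply Lemma \ref{lem:met} to every block with $\eta=-\kappa$, and take the direct sum of the splittings, with a fixed multiple of the maximum of the norms. This gives \eqref{dich} for $\mathbf A_j$, with $K=\dim E_j^+\ge1$. Choose $\tau$ as in \eqref{tau}. By Lemma \ref{lem:f} ii), there are numbers $\hat\ell_j\ge1$, almost surely of subexponential growth, such that
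\begin{equation}\label{C2}
\|Dg_j(y)-\mathbf A_j\|\le\hat\ell_j\,|y-(x_j,x_j',0,0)|
\end{equation}
whenever the last distance is at most one.

For fixed $V,V'\in H^N$, let $u_j=(x_j,x_j',V_j,V_j')$ be the orbit of the $g_j$ which starts from $u_{-1}=(x_{-1},x_{-1}',V,V')$. The choice of $\gamma$ gives $|V_j|+|V_j'|=O(e^{-j})$ almost surely. Write $m(V)=\min_{|a|=1}|Va|$. In the blocks which act on frames, the unstable projection has rank at least $N$, because $\gamma-\kappa<\lambda_N$. If at time $-1$ these projections are injective on the ranges of the frames $V$ and $V'$, then \eqref{dich} gives
\begin{equation}\label{frames}
e^{\kappa n}m(V_n)\to\infty,\qquad e^{\kappa n}m(V_n')\to\infty .
\end{equation}

For almost every sample with $x_{-1}\ne x_{-1}'$, this injectivity holds for an open dense set of pairs $(V,V')$. So does the condition that $u_0$ be generic, since $f(\omega_{-1},\cdot)$ and its derivatives are injective. Hence some nonrandom pair from a countable dense set satisfies both conditions with positive probability. We multiply this pair by a small constant. Then, with positive probability, $u_0$ is generic, \eqref{frames} holds, and
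\begin{equation}\label{small}
\sum_{j\ge0}\hat\ell_j\,(|V_j|+|V_j'|)\le\tau/2 .
\end{equation}

\emph{Step 2: Admissible discs.} By Proposition \ref{prop:dense}, $D_\xi\ff(\omega_{-1},u_{-1})$ almost surely has dense range on this event. We can thus choose $K$ vectors from a countable dense subset of $\W^1$ whose images are as close as we like to a basis of $E_0^+$. Let $Y$ be their span. There are only countably many choices. So there is a nonrandom $Y$ such that, with positive probability, the conditions of Step 1 hold, the map $T=P_0^+D_\xi\ff(\omega_{-1},u_{-1})|_Y$ is invertible, and
\[
\|D_\xi\ff(\omega_{-1},u_{-1})h-Th\|_0\le\tfrac18\|Th\|_0\qquad\text{for }h\in Y.
\]

Identify $Y$ with $\R^K$ by an orthonormal basis, and write $\omega_{-1}=\xi^\perp+b$. Here $b\in Y$ is a standard Gaussian vector, independent of $\xi^\perp$, of the $\omega_j$ with $j\ge0$, and of both copies up to time $-1$. For a state $U$, define
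\[
\iota_U(b')=\ff(\xi^\perp+b',U),\qquad b'\in Y .
\]
Since $\ff$ is $C^1$, we can choose nonrandom constants $R_0,\sigma,\rho$, then $r_0\le\sigma\rho/2$, and then $\eps>0$, such that the following hold on an event $G$ of positive probability:
\begin{itemize}
\item[(a)] $|b|\le R_0$, \eqref{frames} and \eqref{small} hold, and $2r_0\sum_{j\ge0}\hat\ell_je^{-\kappa j}\le\tau/2$;
\item[(b)] whenever $|U-u_{-1}|<\eps$, the map $\iota_U$ satisfies \eqref{adm} at $b$, and $\|\iota_U(b)-u_0\|_0\le r_0/4$.
\end{itemize}
As $\HH$ is separable, we may shrink $G$ so that on it $u_{-1}$ lies in a fixed ball of radius $\eps/2$. Choose states $U^\pm\in\cU^\pm$ in this ball. Then (b) applies to $U^+$, to $U^-$, and to $u_{-1}$. By (a) and \eqref{C2}, condition \eqref{reg} holds on $G$ with $r_j=r_0e^{-\kappa j}$.

\emph{Step 3: Nearby states have the same sign.} The sequences $\ell_n$ and $i_n$ are tight. Choose $R$ so that $\PP(\ell_n>R\text{ or }i_n>R)\le\PP(G)/4$ for all $n$. Let $R_1$ bound the norms of the maps $\pi_k$ in the first $R$ atlases. Let $G_n$ be the part of $G$ on which
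\[
\ell_n\le R,\qquad i_n\le R,\qquad m(V_n),\,m(V_n')\ge(2RR_1+2)\,r_n .
\]
By \eqref{frames}, $\PP(G_n)\ge\PP(G)/2$ for large $n$.

We claim that on $G_n$, for large $n$, two states within distance $r_n$ of $u_n$ cannot have opposite $i_n$-signs. Let $(y,Z)$ and $(\tilde y,\tilde Z)$ be their first points and frames, and suppose that both have an $i_n$-sign. Choose $k$ with $y\in\frac12\cO_k$. Since $|y-\tilde y|\le2r_n$, we have $\tilde y\in\cO_k$ for large $n$. Moreover,
\[
m(\pi_kZ)\ge\frac{m(V_n)-r_n}{R}>2R_1r_n\ge\|\pi_kZ-\pi_k\tilde Z\| .
\]
Hence $\det(\pi_kZ)$ and $\det(\pi_k\tilde Z)$ have the same sign. The same argument applies to the second points and frames, and the claim follows.

\emph{Step 4: Conclusion.} Condition on all the variables except $b$. This fixes $u_{-1}$, the maps $g_0,\dots,g_{n-1}$, and $i_n$. Let $\Gamma$ be the set of $b$ for which $G_n$ occurs. Let $\Gamma^\pm$ be the set of $b\in\Gamma$ such that no state within distance $r_n$ of $u_n(b)$ has $i_n$-sign $\pm1$. By Step 3, $\Gamma=\Gamma^+\cup\Gamma^-$.

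Apply Lemma \ref{lem:shadow} to $\Gamma^\pm$, with $\iota=\iota_{u_{-1}}$ and $\tilde\iota=\iota_{U^\pm}$. We obtain a Borel set of parameters $b'$, of volume at least $C^{-1}\vol^*\Gamma^\pm$, for which $U^\pm_{(n)}$ does not have $i_n$-sign $\pm1$. This set lies in the ball $|b'|\le R_0+1$, on which the Gaussian density is bounded below. The density is also bounded above by one. Taking expectations, we get
\[
\sum_\pm\PP\big(U^\pm_{(n)}\text{ does not have $i_n$-sign }\pm1\big)\ge C^{-1}\PP(G_n)\ge\frac{\PP(G)}{2C}
\]
for all large $n$, with a new constant $C$ independent of $n$. This contradicts $U^\pm\in\cU^\pm$.
\end{proof}

\section{\bf Lipschitz and Smooth Inertial Manifolds}

In this section, we show that a manifold containing the attractor would define a sign of the kind excluded by Proposition \ref{prop:nosign}.

\begin{theorem}\label{thm:main}
Assume {\rm(H)} and let $\nu>0$. Let $N\ge1$, and suppose that $\lambda_N>-\infty$ for some ergodic stationary measure.
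\begin{itemize}
\item[(a)] Equation \eqref{NS} has no inertial manifold of dimension $N$.
\item[(b)] If $\cA(\omega)$ lies on a non-anticipating, locally invariant $C^1$ manifold of dimension $N$, then $\cA(\omega)$ is almost surely a single point.
\end{itemize}
\end{theorem}

\begin{proof}
Suppose that $M(\omega)$ is a counterexample to (a) or to (b).

\emph{Step 1: An oriented atlas.} We say that the $i$-th atlas $(\cO_k,\pi_k)$ \emph{fits} $\omega$ if
\begin{itemize}
\item[(i)] the balls $\frac12\cO_k$ cover $\cA(\omega)$;
\item[(ii)] $|y-y'|\le i\,|\pi_k(y-y')|$ for $y,y'\in M(\omega)\cap\cO_k$;
\item[(iii)] the charts $\pi_k$ on $M(\omega)\cap\cO_k$ induce the same orientation on their overlaps.
\end{itemize}
This is a measurable condition on the past. Indeed, with the maps $\psi_j$ of Definition \ref{def:IM}, condition (ii) can be tested on a countable dense set of parameters. Given (ii), condition (iii) says that the Jacobians of $\pi_k\circ\psi_j$ and $\pi_l\circ\psi_j$ have the same sign almost everywhere on $\psi_j^{-1}(\cO_k\cap\cO_l)$.

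Almost surely some atlas fits. By Lemma \ref{lem:shape}, the orientation covering of $M(\omega)$ has a section over $\cA(\omega)$. This section extends to a neighborhood of $\cA(\omega)$ in $M(\omega)$, which is thereby oriented. Near each point of $\cA(\omega)$ there is a linear chart $\pi$ as in Section 2.4, and we may choose it to preserve this orientation. The bi-Lipschitz property and the orientation are stable under small perturbations of $\pi$. So we may take the ball and the map from our countable families, with the given point in the half ball. Finitely many such half balls cover $\cA(\omega)$. The resulting atlas occurs with arbitrarily large index, so (ii) can be met.

Let $i(\omega)$ be the first index which fits $\omega$, and let $O(\omega)$ be the union of the half balls of that atlas.

\emph{Step 2: The recent noise determines the atlas.} The random integer $i(\omega)$ is a function of the past. By the martingale convergence theorem and stationarity, there are functions $i_n=i_n(\omega_0,\dots,\omega_{n-1})$ with $\PP(i_n=i(\theta^n\omega))\to1$. The sequence $(i_n)$ is tight. Let $\mathbb B_R$ be the ball of radius $R$ about zero. By \eqref{attr} and stationarity, for each $R$ the probability of the event
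\begin{equation}\label{faithful}
i_n=i(\theta^n\omega),\qquad\phi(n+2,\theta^{-2}\omega,\mathbb B_R)\subset O(\theta^n\omega)
\end{equation}
tends to one. By the Borel--Cantelli lemma, there is an infinite set $\mathcal N$ such that, almost surely, for every $R$ the relations \eqref{faithful} hold for all large $n\in\mathcal N$.

Fix $(\omega_j)_{j<-2}$ so that this statement, the fitting of the atlases, and the invariance of $M$ and $\cA$ at all times $j\geq-2$ hold for almost every $(\omega_j)_{j\ge-2}$. In case (b) we also require that $\cA(\theta^{-2}\omega)$ is connected and is not a single point. This is possible, since the latter holds with positive probability. The manifold $M_*=M(\theta^{-2}\omega)$ is now fixed.

\emph{Step 3: Two states of opposite sign.} We choose a compact connected set $S\subset M_*$ and two distinct points $y,y'\in S$. In case (a), take a bi-Lipschitz parametrization of an open piece of $M_*$ by a ball, and two points where it is differentiable. Let $y,y'$ be their images, and let $S$ be the image of the segment joining them. In case (b), let $S=\cA(\theta^{-2}\omega)$ and let $y,y'$ be any two distinct points of $S$.

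In both cases there are local parametrizations $\psi,\psi'$ of $M_*$ near $y,y'$ which are differentiable at the corresponding parameters, with injective derivatives $V,V'$. In case (b) we take $C^1$ parametrizations.

For almost every choice of the remaining noise, $\phi_n=\phi(n+2,\theta^{-2}\omega,\cdot)$ maps a neighborhood of $S$ in $M_*$ into $M(\theta^n\omega)$. It is continuous and injective, so it is an open embedding there. For large $n\in\mathcal N$, \eqref{faithful} shows that $\phi_n(S)\subset O(\theta^n\omega)$, and $M(\theta^n\omega)\cap O(\theta^n\omega)$ is oriented by the $i_n$-th atlas. Pulling back gives an orientation of $M_*$ along $S$. Since $S$ is connected, there are exactly two such orientations, and they are opposite. It therefore makes sense, independently of $n$ and of the remaining noise, to say that $\psi$ and $\psi'$ agree in orientation along $S$. After composing $\psi'$ with a reflection if necessary, we may assume that they do. Define the proper states
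\[
U_*^+=(y,y',V,V'),\qquad U_*^-=(y,y',V,V'\mathsf r),
\]
where $\mathsf r$ is a reflection of $\R^N$.

The frame $D\phi_n(y)V$ is the derivative of the parametrization $\phi_n\circ\psi$ of $M(\theta^n\omega)$. By (ii), it satisfies the inequality in Definition \ref{def:sign}. The sign of $\det(\pi_kD\phi_n(y)V)$ tells whether $\pi_k\circ\phi_n\circ\psi$ preserves orientation, and by (iii) it is the same for all $k$ with $\phi_n(y)\in\cO_k$. The same holds at $y'$. Consequently, almost surely, for all large $n\in\mathcal N$, the state which starts from $U_*^\pm$ at time $-2$ has $i_n$-sign $\pm1$ at time $n$.

\emph{Step 4: Conclusion.} By Fubini's theorem, $\Phi_1^\xi U_*^\pm\in\cU^\pm$ for almost every value $\xi$ of $\omega_{-2}$, where $\cU^\pm$ are the sets in Proposition \ref{prop:nosign}. By Proposition \ref{prop:control}, both $\cU^+$ and $\cU^-$ meet every nonempty open subset of $\HH$. This contradicts Proposition \ref{prop:nosign} and completes the proof.
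\end{proof}

\begin{corollary}\label{cor:chaos}
Assume {\rm(H)}, and suppose that $\lambda_1>0$. Then $\cA(\omega)$ lies on no non-anticipating, locally invariant $C^1$ manifold of any dimension $N$ with $\lambda_N>-\infty$.
\end{corollary}

\begin{proof}
By the local unstable manifold theorem \cite{LL}, almost surely there is a backward orbit $(y_j)_{j\le0}$ for the same noise, with $y_0\ne x_0$ and $|y_j-x_j|\to0$ as $j\to-\infty$. Both backward orbits return to a fixed ball infinitely often. By \eqref{attr}, $x_0$ and $y_0$ belong to $\cA(\omega)$. So the attractor is not a point, and Theorem \ref{thm:main}(b) applies.
\end{proof}

\noindent{\bf Remark}: Sections 4--6 use the Navier--Stokes equations only through Lemma \ref{lem:f} i), the logarithmic integrability of the local $C^3$ bounds, the existence of the attractor, and Propositions \ref{prop:control} and \ref{prop:dense}. The theorems therefore hold for every stochastic evolution equation with additive noise which has these properties, whatever the gaps in the spectrum of its linear part.

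\end{document}
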